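\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\lip}{\mathrm{Lip}_0}
\newcommand{\gt}{\tilde g}
\newcommand{\Kt}{\tilde K}
\newcommand{\pb}{\bar\phi}

\begin{document}

\title[Spectral positivity, parabolicity and area]{Inverse spectral positivity for surfaces: parabolicity and the area at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,g)$ be a complete open surface carrying a non-negative operator $\Delta+aK+W$, with $a>0$ and $W_+$ integrable. B\'erard and Castillon proved that $M$ is conformally a finitely punctured closed surface. For $a<\frac14$ they require the volume growth to be $o(r^{2+\sigma})$, where $\sigma=\frac{4a}{1-4a}$, and for $a=\frac14$ they require it to be subexponential. We show that on parabolic surfaces these rates can be raised to $\exp(Cr^\sigma)$ and $\exp\exp\exp(Cr)$, and no further. In all cases we also prove that the area ratio of large balls has a limit $\theta$, and that $2\pi a\theta\le 2\pi a\chi(M)+\int_M W$, with equality exactly when $aK+W\equiv0$.
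\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a complete non-compact Riemannian surface, connected, orientable and without boundary. Its Gaussian curvature is $K$, its area measure is $\mu$, its Euler characteristic is $\chi(M)$, and its Laplacian $\Delta$ is taken non-negative. Given $a>0$ and $W\in L^1_{\rm loc}(M)$, the operator $\Delta+aK+W$ is \emph{non-negative} when
\begin{equation}\label{pos}
Q_W(f):=\int_M\big(|df|^2+(aK+W)f^2\big)\,d\mu\ \ge 0
\end{equation}
for every $f$ in the space $\lip(M)$ of compactly supported Lipschitz functions. The stability of a minimal surface in a $3$-manifold is a condition of this type.

B\'erard and Castillon \cite{BC} showed that if \eqref{pos} holds and $W_+=\max(W,0)$ is integrable, then $M$ has finite conformal type and $0\le2\pi a\chi(M)+\int_MW\,d\mu$. When $a\le\frac14$ they need a bound on the volume growth, and conformal metrics on the disk show that this bound is optimal. We answer two questions raised by their theorem. \emph{Can the conclusions fail for a reason other than conformal hyperbolicity? What does the right-hand side of the inequality measure?}

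\medskip
\textbf{Definitions.} Let $V(r)$ be the area of the geodesic ball of radius $r$ about a fixed point. The surface is \emph{parabolic} if it has no positive Green function. We write $\exp_3=\exp\circ\exp\circ\exp$ and, for $a<\frac14$,
\[
\sigma=\frac{4a}{1-4a}.
\]

The main result is as follows.

\begin{thm}\label{main}
Let $(M,g)$ be a complete non-compact surface, and let $W$ be locally integrable with $W_+$ integrable. Suppose that $\Delta+aK+W$ is non-negative and that one of the following conditions holds:
\begin{itemize}
\item[(i)] $a>\frac14$;
\item[(ii)] $a=\frac14$ and $\liminf_{r\to\infty}r^{-1}\ln V(r)=0$;
\item[(iii)] $a<\frac14$ and $\liminf_{r\to\infty}r^{-2-\sigma}V(r)=0$;
\item[(iv)] $a=\frac14$, $M$ is parabolic, and $V(r)\le\exp_3(Cr)$ for some $C$ and all large $r$;
\item[(v)] $a<\frac14$, $M$ is parabolic, and $V(r)\le\exp(Cr^\sigma)$ for some $C$ and all large $r$.
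\end{itemize}
Then:
\begin{itemize}
\item[(A)] $M$ is conformally a closed surface minus finitely many points, and the limit $\theta=\lim_{r\to\infty}V(r)/(\pi r^2)$ exists and is finite.
\item[(B)] $W$ is integrable and
\[
2\pi a\,\theta\le2\pi a\,\chi(M)+\int_MW\,d\mu .
\]
\item[(C)] The deficit $\delta=2\pi a(\chi(M)-\theta)+\int_MW\,d\mu$ satisfies
\[
\Big(\int_M(aK+W)f\,d\mu\Big)^2\le\delta\,Q_W(f)\qquad\text{for all }f\in\lip(M).
\]
Moreover, $\delta=0$ if and only if $aK+W=0$ almost everywhere.
\end{itemize}
\end{thm}

\textbf{Remarks.}
\begin{enumerate}
\item Theorem~\ref{main} contains \cite[Theorem~1.1]{BC}. That theorem covers (i), and (ii) and (iii) with upper limits. It gives $V(r)=O(r^2)$, the inequality in (B) with $0$ on the left, and rigidity when the right-hand side vanishes. Passing to lower limits is a small gain. The substantial additions are (iv) and (v), the existence of $\theta$, the sharp form of (B), and (C).
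\item Assertion A implies parabolicity. So for every $a>0$, and for polynomial volume growth of \emph{any} degree, the conclusions hold if and only if $M$ is parabolic. If $a\ge\frac18$, the same is true for exponential growth.
\item If $K_-=\max(-K,0)$ is integrable and $W=-aK$, then (B) is an equality. It is then the formula $2\pi\chi(M)-\int_MK\,d\mu=2\pi\theta$ of Hartman and Shiohama \cite{Har,Shi}. In particular, the coefficient of $\theta$ cannot be increased.
\end{enumerate}

The rates in (iv) and (v) are exact: the constant $C$ cannot be replaced by any function tending to infinity.

\begin{thm}\label{sharp}
Let $a\in(0,\frac14]$, and let $\Lambda(r)\to+\infty$ as $r\to\infty$. There is a complete parabolic surface with infinitely many ends on which $\Delta+aK$ is non-negative and, for all large $r$,
\[
V(r)\le\exp\big(\Lambda(r)\,r^\sigma\big)\ \text{ if }a<\tfrac14,\qquad V(r)\le\exp_3\big(\Lambda(r)\,r\big)\ \text{ if }a=\tfrac14 .
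\]
\end{thm}

For non-positive potentials we obtain an asymptotic Bishop inequality, with rigidity.

\begin{cor}\label{cor}
Let $q\ge0$ be locally integrable. Suppose that $\Delta+aK-q$ is non-negative and that one of \textup{(i)--(v)} holds. Then either $M$ is a flat cylinder and $q=0$ a.e., or $M$ is conformally $\C$ and
\[
\int_Mq\,d\mu\le2\pi a(1-\theta).
\]
In particular $\theta\le1$, and $\theta=1$ only for the Euclidean plane with $q=0$ a.e.
\end{cor}

\textbf{Some background for Theorems~\ref{main} and \ref{sharp}.}\smallskip

\noindent\textbf{1.} The study of \eqref{pos} began with Fischer-Colbrie and Schoen \cite{FCS}. Radial test functions were used by Pogorelov \cite{Pog} and by Colding and Minicozzi \cite{CM}. Castillon \cite{Cas} treated $a>\frac14$ in this way, and \cite{BC} refines his method.\smallskip

\noindent\textbf{2.} The closest precedent for (iv) and (v) that we know is due to Espinar and Rosenberg \cite[Theorem~5.2]{ER}. They treat parabolic surfaces with $\Delta+aK\ge0$, for any $a>0$, under the assumption $\int_MK_+\,d\mu<\infty$, which forces finite total curvature. Theorem~\ref{sharp} shows that parabolicity alone is not enough.\smallskip

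\noindent\textbf{3.} We change the metric conformally by a power of a positive solution, following Schoen and Yau \cite{SY} and Fischer-Colbrie \cite{FC}. See \cite{CMMR} for recent uses of this method. Its usual form examines a single geodesic of the new metric. The main new step here is to examine a measured family of geodesics, in the spirit of needle decompositions \cite{Kla}. Along each of them a monotone quantity (Lemma~\ref{ode}) ties the volume growth to the conformal type.\smallskip

\noindent\textbf{4.} Our analysis of the ends adapts the potential theory of surfaces with finite total curvature \cite{Hub,LT}, and uses an estimate of Brezis and Merle \cite{BM}. Harumoto and Kondo \cite{HK} recently related total curvature to area growth for Fischer-Colbrie's auxiliary metric, when $a=1$. Assertions A and B concern the metric $g$ itself, whose curvature is not assumed integrable. Area bounds with leading constant $\pi$ for stable minimal surfaces in $\R^3$ appear in \cite{MSW}.\medskip

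Section~\ref{S2} collects the notation and four lemmas. Theorem~\ref{main} is proved in Sections~\ref{S31} and \ref{S32}, and Theorem~\ref{sharp} in Section~\ref{S33}. Section~\ref{S4} treats operators of finite index, and Section~\ref{S5} proves Corollary~\ref{cor}.

\section{Notations and preliminary results}\label{S2}

\subsection{Notations}\label{S21}
We fix $x_0\in M$, and write $r$ for the distance to $x_0$ and $B(\rho)=\{r<\rho\}$. The letters $c,C$ denote positive constants which may change from line to line. We set
\[
\beta=\frac1{4a},\qquad\text{so that }\ \sigma=\frac1{\beta-1}\ \text{ when }a<\tfrac14 .
\]
The cylinder $\R\times S^1$ has coordinates $(t,\omega)$, with $\omega\in\R/2\pi\mathbb Z$, flat metric $g_0$ and Laplacian $\Delta_0$. For a function $f$ on it, $\bar f(t)$ is the mean of $f(t,\cdot)$. Recall that the curvature measure of $e^{2\psi}g$ is $(K+\Delta\psi)\,d\mu$, and that the Dirichlet integral is conformally invariant.

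Besides basic potential theory, we use the following results.\smallskip

\noindent\textbf{1.} For every $R>0$ one has $\int_MK\,(1-r/R)_+^2\,d\mu\le2\pi$. This consequence of Fiala's inequality is a special case of \cite[Lemma~2.3]{BC}.\smallskip

\noindent\textbf{2.} If $U$ is locally bounded and $\Delta+U\ge0$, then $\Delta u+Uu=0$ has a positive weak solution $u\in C^1(M)$; see \cite[Theorem~1]{FCS} and \cite[Lemma~3.10]{PRS}.\smallskip

\noindent\textbf{3.} (Huber \cite{Hub}.) A complete surface with $K_-$ integrable is conformally a finitely punctured closed surface, and its curvature is integrable.\smallskip

\noindent\textbf{4.} (Cheng--Yau \cite{CY}.) If $f$ is positive and harmonic on a relatively compact unit ball where $K\ge0$, then $|df|\le Cf$ at the center, with $C$ universal.\smallskip

\noindent\textbf{5.} (Trudinger \cite{Tru}.) There are $c,C$ such that $\int e^{cf^2}\le C$ for every $f$ on $[0,1]\times S^1$ with mean zero and $\int|df|^2\le1$.\smallskip

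\noindent\textbf{6.} If $M$ is parabolic, there are $\eta_j\in C_0^\infty(M)$ with $\eta_j=1$ on $B(j)$ and $\int_M|d\eta_j|^2d\mu\to0$. This is the usual characterization by capacity.

\subsection{Technical lemmas}
The first lemma replaces $W$ by a locally bounded potential.

\begin{lem}\label{reg}
If \eqref{pos} holds and $W_+$ is integrable, there is an integrable function $U$ with $0\le U\le aK_-$ such that $\Delta+aK+U$ is non-negative.
\end{lem}

\begin{proof}
Put $A=\int_MW_+\,d\mu$. By \eqref{pos}, $Q_0(f)\ge-A\max f^2$ for all $f\in\lip(M)$. Let $\mathcal U$ be the convex set of measurable functions $U$ with $0\le U\le aK_-$ and $\int_MU\,d\mu\le A$. It is compact in the weak-$*$ topology of $L^\infty_{\rm loc}$, and each map $U\mapsto Q_U(f)$ is affine and continuous.

We first show that for each non-negative $f\in\lip(M)$ there is $U\in\mathcal U$ with $Q_U(f)\ge0$. Let $s\ge0$ be the least number with $\int_{\{f>s\}}aK_-\,d\mu\le A$. Take $U=aK_-$ on $\{f>s\}$ and $U=0$ on $\{f<s\}$. If $s=0$, take $U=0$ on $\{f=0\}$. If $s>0$, then $\int_{\{f\ge s\}}aK_-\,d\mu\ge A$, so we can choose $U$ on $\{f=s\}$ to make $\int_MU\,d\mu=A$. Let $f_s=\min(f,s)$. Since $aK+U\ge0$ on $\{f>s\}$,
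\[
Q_U(f)\ge Q_U(f_s)=Q_0(f_s)+As^2\ge0 .
\]

Now let $f_1,\dots,f_n\in\lip(M)$, and suppose that no $U\in\mathcal U$ makes all the $Q_U(f_i)$ non-negative. Separate the compact convex set $\{(Q_U(f_i))_i:U\in\mathcal U\}\subset\R^n$ from the closed positive orthant. This gives $\lambda_i\ge0$ with $\sum\lambda_iQ_U(f_i)<0$ for all $U\in\mathcal U$. The Lipschitz function $f=(\sum\lambda_if_i^2)^{1/2}$ satisfies $|df|^2\le\sum\lambda_i|df_i|^2$. Hence $Q_U(f)<0$ for all $U\in\mathcal U$, contrary to the previous paragraph. So the closed sets $\{U\in\mathcal U:Q_U(f)\ge0\}$ have the finite intersection property, and they have a common point.
\end{proof}

The second lemma produces many short geodesics in an incomplete surface.

\begin{lem}\label{needle}
Let $(M,h)$ be a connected incomplete Riemannian surface. There are a compact space $Z$, a non-zero finite measure $m$ on $Z$ and, depending continuously on $z\in Z$, a number $T_z\in(0,\infty)$, a unit speed geodesic $\gamma_z:[0,T_z)\to M$ and a solution $J_z$ of $J''+K_h(\gamma_z)J=0$, such that:
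\begin{itemize}
\item[(a)] $J_z>0$ on $(0,T_z)$, and $\gamma_z(s)$ leaves every compact set as $s\to T_z$;
\item[(b)] for every Borel function $f\ge0$,
\[
\int_Z\int_0^{T_z}f(\gamma_z(s))\,J_z(s)\,ds\,dm(z)\le\int_Mf\,d\mu_h .
\]
\end{itemize}
\end{lem}

\begin{proof}
Fix a closed coordinate disk $D$, and an increasing exhaustion of $M$ by relatively compact smooth domains $\Omega_i\supset D$. The functions $\tau_i=\mathrm{dist}_h(\cdot,M\setminus\Omega_i)$ are $1$-Lipschitz and increase with $i$. A non-convergent Cauchy sequence $(x_n)$ leaves each $\Omega_i$, so $\tau_i(x)\le\lim_nd_h(x,x_n)<\infty$. Thus $\tau_i$ converges locally uniformly to a positive continuous function $\tau$. Every unit speed geodesic issuing from $x$ is defined on $[0,\tau(x))$.

Let $Z_0$ be the compact set of triples $z=(x,\xi,e)$, where $x\in D$, $\xi$ is a unit vector at $x$, and $e$ is a unit vector of $\R^2$. Put $T_z=\tau(x)$. Define $\gamma_z$ and $J_z$ by $\gamma_z'(0)=\xi$ and $(J_z(0),J_z'(0))=e$.

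Let $E(y,t)$ be the inward normal exponential map of $\partial\Omega_i$, and $c(y)$ the distance to the cut point. The map $E$ is a diffeomorphism from $\{0<t<c(y)\}$ onto an open subset of $\Omega_i$ of full measure, and $\tau_i(E(y,t))=t$. The area form is $j(y,t)\,dy\,dt$, where $j>0$ and $\partial_t^2j+K_hj=0$. To a point $x=E(y,t)\in D$ we attach the element $z=z_i(x)\in Z_0$ for which
\[
\gamma_z(s)=E(y,t-s),\qquad J_z(s)=\frac{j(y,t-s)}{\sqrt{j(y,t)^2+\partial_tj(y,t)^2}}\le\frac{j(y,t-s)}{j(y,t)}\qquad(0\le s\le t).
\]
Let $m_i$ be the image of $\mu_h|_D$ under $z_i$. For each $y$, the set $I_y$ of those $t<c(y)$ with $E(y,t)\in D$ has length at most $\operatorname{diam}D$. Hence, for continuous $f\ge0$,
\begin{equation}\label{fermi}
\begin{split}
\int_{Z_0}\int_0^{\tau_i(x)}f(\gamma_z)J_z\,ds\,dm_i
&\le\int_{\partial\Omega_i}\int_{I_y}\int_0^tf(E(y,t'))\,j(y,t')\,dt'\,dt\,dy\\
&\le\operatorname{diam}D\int_Mf\,d\mu_h .
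\end{split}
\end{equation}

A subsequence of $(m_i)$ converges weakly to a measure $m$ of mass $\mu_h(D)$. Let $Z$ be its support. Each $z\in Z$ is a limit of points $z_i(x_i)$. By continuous dependence on initial data, $\tau(\gamma_z(s))=T_z-s$ and $J_z(s)\ge0$ for $s<T_z$. This gives (a), because $\tau$ has a positive minimum on each compact set and $J_z$ has no double zero.

For small $\varepsilon>0$, the function $z\mapsto\int_0^{T_z-\varepsilon}f(\gamma_z)J_z\,ds$ is continuous on $Z_0$, and $\tau-\varepsilon\le\tau_i$ on $D$ for large $i$. Let $i\to\infty$ in \eqref{fermi}, then let $\varepsilon\to0$, and divide $m$ by $\operatorname{diam}D$. We obtain (b) for continuous $f$ with compact support. It is an inequality between Radon measures, so it extends to Borel functions.
\end{proof}

All the growth rates of Theorem~\ref{main} come from the next lemma.

\begin{lem}\label{ode}
On a bounded interval $[s_0,T)$, let $J>0$ be $C^2$, let $v$ be $C^1$, and let $R$ be locally Lipschitz. Assume that
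\[
-J''\ge\tfrac1a(v')^2J,\qquad|R'|\le e^{-v/a},\qquad\lim_{s\to T}R(s)=+\infty .
\]
For large $\rho$, let $s(\rho)$ be the first time at which $R=\rho$, and put $P(\rho)=-J'(s(\rho))$. Then $a\le\frac14$, and the following hold.
\begin{itemize}
\item[(a)] For large $\rho$, $P(\rho)\ge e^{c\rho}$ if $a=\frac14$, and $P(\rho)\ge c\rho^\sigma$ if $a<\frac14$.
\item[(b)] Suppose that, for large $\rho$, $P(\rho)\le\exp_3(C\rho)$ if $a=\frac14$, and $P(\rho)\le\exp(C\rho^\sigma)$ if $a<\frac14$. Then $\int_{s_0}^Tds/J<\infty$.
\end{itemize}
\end{lem}

\begin{proof}
The function $p=-J'$ is non-decreasing, and $(v')^2\le ap'/J$. If $p\le0$ throughout, then $J\ge J(s_0)$ and $\int(v')^2<\infty$. Then $v$ is bounded and so is $R$, which is excluded. After increasing $s_0$ we may therefore assume that $p>0$.

Let $H$ be the non-decreasing function which agrees with $\beta\ln p-\ln J+v/a$ at $s_0$ and satisfies
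\[
H'=\Big(\sqrt{p/J}-\sqrt{\beta p'/p}\Big)^2=\beta\frac{p'}p+\frac pJ-\sqrt{\frac{p'}{aJ}}\,.
\]
Since $v'/a\ge-\sqrt{p'/(aJ)}$, we have $H\le\beta\ln p-\ln J+v/a$. In other words, $e^{-v/a}\le p^\beta e^{-H}/J$. The inequality $x^2\le2(x-y)^2+2y^2$ gives $p/J\le2H'+2\beta p'/p$. Therefore
\begin{equation}\label{key}
|R'|\le2p^{\beta-1}e^{-H}\Big(H'+\beta\frac{p'}p\Big),\qquad\frac1J\le\frac{2H'}p+2\beta\frac{p'}{p^2}\,.
\end{equation}
If $\beta<1$, the first inequality makes $|R'|$ integrable. Hence $\beta\ge1$, that is, $a\le\frac14$. Integrating the same inequality over $[s_1,s_2]$ gives
\begin{equation}\label{incr}
R(s_2)-R(s_1)\le
\begin{cases}
2e^{-H(s_1)}\big(1+\ln\frac{p(s_2)}{p(s_1)}\big)&\text{if }\beta=1,\\[2pt]
Ce^{-H(s_1)}\,p(s_2)^{\beta-1}&\text{if }\beta>1.
\end{cases}
\end{equation}
Taking $s_1=s_0$ and $s_2=s(\rho)$ proves (a).

For (b), the second inequality in \eqref{key} shows that it is enough to prove $\int H'/p<\infty$. This is clear if $H$ is bounded, so assume that $H\to\infty$. Put $\rho_k=k$ if $\beta=1$, and $\rho_k=2^k$ if $\beta>1$. Let $P_k$ and $H_k$ be the values of $p$ and $H$ at $s(\rho_k)$. We only consider $k\ge k_0$, with $k_0$ so large that $H_{k_0-1}\ge0$. It suffices to prove that
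\begin{equation}\label{series}
\sum_{k\ge k_0}\frac{H_{k+1}-H_k}{P_k}<\infty .
\end{equation}

\emph{Case $\beta=1$.} By \eqref{incr}, $\ln(P_{k+1}/P_k)\ge\frac12e^{H_k}-1$. Since $H_k\to\infty$, this gives $k^{-1}\ln P_k\to\infty$. Together with the upper bound on $P_{k+1}$, it also gives $H_k\le e^{Ck}$. So \eqref{series} holds.

\emph{Case $\beta>1$.} By \eqref{incr}, $P_{k+1}\ge c\,2^{k\sigma}e^{\sigma H_k}$. The upper bound on $P_{k+1}$ then gives $H_k\le C2^{k\sigma}$. The $k$-th term of \eqref{series} is at most
\[
C(H_{k+1}-H_k)\,2^{-k\sigma}e^{-\sigma H_{k-1}}.
\]
If $H_{k+1}-H_k\le1$, this is at most $C2^{-k\sigma}$. Otherwise it is at most $Ce^{-\sigma H_{k-1}}$, and for the $n$-th index $k$ of this second kind we have $H_{k-1}\ge n-2$. Both contributions are summable.
\end{proof}

The last lemma computes the area growth of an end.

\begin{lem}\label{end}
Let $e^{2\phi}g_0$ be a smooth complete metric on $[0,\infty)\times S^1$, with
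\[
\phi=S_1-S_2-t+f .
\]
Assume that $S_1,S_2$ are continuous, superharmonic and bounded below on $(-1,\infty)\times S^1$, and that $f$ is $C^1$ with finite Dirichlet integral. Then there is $\theta\ge0$ such that:
\begin{itemize}
\item[(a)] $\pb'-\theta$ is the sum of a bounded function tending to $0$ and a function in $L^2(0,\infty)$;
\item[(b)] if $d$ is the distance to $\{t=0\}$, the area of $\{d<\rho\}$ is $(\pi\theta+o(1))\rho^2$ as $\rho\to\infty$.
\end{itemize}
\end{lem}

\begin{proof}
In the coordinate $\zeta=e^{-t+i\omega}$, the functions $S_1,S_2$ extend superharmonically across $\zeta=0$. By the Riesz decomposition on $\{|\zeta|<2\}$, there is a finite signed measure $\lambda$ such that $S_1-S_2=-\int\ln|\zeta-\zeta'|\,d\lambda(\zeta')$ up to a harmonic function. We absorb this harmonic function into $f$. For $\zeta'\ne0$,
\[
-\ln|\zeta-\zeta'|=\min(t,t')+k(t-t',\omega-\omega'),\qquad k(t,\omega)=-\ln|1-e^{-|t|+i\omega}|,
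\]
and $\bar k=0$. Let $\lambda'$ be the restriction of $\lambda$ to $\{\zeta'\neq0\}$. Then, almost everywhere,
\[
\pb'(t)=\lambda(\{|\zeta'|<e^{-t}\})-1+\bar f'(t),\qquad\phi-\pb=k*\lambda'+(f-\bar f).
\]
This proves (a), with $\theta=\lambda(\{0\})-1$; the sign of $\theta$ is checked below. It follows that, as $T\to\infty$,
\begin{equation}\label{slope}
\pb(T+s)-\pb(T)\to\theta s\quad\text{locally uniformly in }s .
\end{equation}

\emph{Estimates on $C_T=[T,T+1]\times S^1$.} Integrals are taken with respect to $g_0$. The function $\partial_\omega k$ is integrable on the cylinder, and $df\in L^2$. Hence
\begin{equation}\label{osc}
\int_T^{T+1}\max_\omega|\phi-\pb|\,dt\le\int_{C_T}|\partial_\omega\phi|\longrightarrow0 .
\end{equation}
Next, $|k(y)|\le C+\ln^+(1/|y|)$, where $|y|$ is the flat distance to the origin. The $|\lambda'|$-mass of $\{|t'-T|\le2\}$ tends to $0$. Once it is at most $\frac18$, Jensen's inequality bounds $e^{8|k*\lambda'|(y)}$, for $y\in C_T$, by a constant times an average of the functions $\max(1,|y-y'|^{-1})$, as in \cite{BM}. So $\int_{C_T}e^{8|k*\lambda'|}\le C$. The function $f-\bar f$ has mean zero on $C_T$, and its Dirichlet integral there tends to $0$. Trudinger's inequality gives $\int_{C_T}e^{8|f-\bar f|}\le C$. Thus $\int_{C_T}e^{4|\phi-\pb|}\le C$. With \eqref{osc} and Vitali's theorem, we obtain
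\begin{equation}\label{local}
\begin{gathered}
\int_{C_T}|e^{j(\phi-\pb)}-1|\to0\quad(j=1,2),\\
\int_T^{T+1}\big(1-\min_\omega e^{\phi-\pb}\big)\,dt\to0 .
\end{gathered}
\end{equation}

\emph{Summation.} Put $\ell(T)=\int_0^Te^{\pb}dt$. If $\ell$ were bounded, \eqref{slope} and \eqref{local} would make $e^\phi$ integrable. Some half-line $\{\omega=\mathrm{const}\}$ would then have finite length, contrary to completeness. So $\ell\to\infty$, and $\theta\ge0$ by \eqref{slope}. Moreover,
\[
\frac{\ell(T)}{\ell'(T)}=\int_0^Te^{\pb(T-s)-\pb(T)}ds\longrightarrow\int_0^\infty e^{-\theta s}ds,
\]
by Fatou's lemma if $\theta=0$, and by dominated convergence if $\theta>0$. Hence $\ell'/\ell\to\theta$. It follows that $\ell(T+1)=O(\ell(T))$ and $\int_0^Te^{2\pb}dt=(\frac\theta2+o(1))\ell(T)^2$. By \eqref{slope}, $\pb$ has bounded oscillation on unit intervals, so summing \eqref{local} gives
\begin{equation}\label{global}
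\begin{gathered}
\int_0^T\!\!\int_{S^1}|e^{j\phi}-e^{j\pb}|=o(\ell(T)^j)\quad(j=1,2),\\
\int_0^T\min_\omega e^\phi\,dt=(1-o(1))\,\ell(T).
\end{gathered}
\end{equation}
In particular, the area of $\{t\le T\}$ is $(\pi\theta+o(1))\ell(T)^2$.

\emph{Comparison with $d$.} Fix $\varepsilon>0$. A path from $\{t=0\}$ to $\{t\ge T\}$ has length at least $\int_0^T\min_\omega e^\phi dt$. So $\{d<(1-\varepsilon)\ell(T)\}\subset\{t\le T\}$ for large $T$. Conversely, let $\Theta_T$ be the set of $\omega$ for which $\int_0^Te^{\phi(t,\omega)}dt\ge(1+\varepsilon)\ell(T)$. By \eqref{global} with $j=1$, its measure tends to $0$. By \eqref{global} with $j=2$, the area of $[0,T]\times\Theta_T$ is then $o(\ell(T)^2)$. The rest of $\{t\le T\}$ lies in $\{d<(1+\varepsilon)\ell(T)\}$. Since $\ell$ is a homeomorphism of $[0,\infty)$ and $\varepsilon$ is arbitrary, (b) follows.
\end{proof}

\section{Proof and optimality of Theorem~\ref{main}}

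\subsection{Proof of Theorem~\ref{main} -- Assertions A and B}\label{S31}
Step~1 constructs a conformal metric whose curvature is non-negative near infinity. Step~2 shows that it is complete; this is the only place where (i)--(v) are used. Step~3 returns to the metric $g$.

\subsubsection{Step 1}
Let $U$ be given by Lemma~\ref{reg}, and let $u>0$ be a $C^1$ solution of $\Delta u+(aK+U)u=0$. The function $v=\ln u$ satisfies, weakly,
\begin{equation}\label{ric}
\Delta v=|dv|^2-aK-U .
\end{equation}
Testing \eqref{ric} against $\eta^2$ and using the Cauchy--Schwarz inequality gives
\[
\int_M\eta^2|dv|^2d\mu\le4\int_M|d\eta|^2d\mu+2\int_M(aK+U)\eta^2d\mu .
\]
Take $\eta=(1-\frac r{2\rho})_+$. By Section~\ref{S21}, \S1,
\begin{equation}\label{cacc}
\int_{B(\rho)}|dv|^2d\mu\le C\big(1+\rho^{-2}V(2\rho)\big).
\end{equation}

Since $|dv|^2$ is continuous, there is a smooth $F\ge|dv|^2$ with $F-|dv|^2$ integrable. The function $b=U+F-|dv|^2$ is non-negative, locally bounded and integrable. Let $G$ be the Dirichlet Green function of the complement of a closed coordinate disk $D_0$. By the maximum principle, $G(x,\cdot)$ is bounded away from a neighborhood of $x$, locally uniformly in $x$. Therefore
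\[
w(x)=\int_{M\setminus D_0}G(x,y)\,b(y)\,d\mu(y)
\]
is a continuous non-negative solution of $\Delta w=b$ on $M\setminus D_0$. There we have $\Delta(v+w)=F-aK$, so $v+w$ is smooth.

Choose $\psi\in C^\infty(M)$ equal to $(v+w)/a$ outside a compact neighborhood $M_0$ of $D_0$, and set $\gt=e^{2\psi}g$. Outside $M_0$, the curvature measure of $\gt$ is $\Kt\,d\tilde\mu=\frac1aF\,d\mu$. Since $w\ge0$, we obtain
\begin{equation}\label{tilde}
\Kt\ge\tfrac1a|dv|_{\gt}^2\quad\text{and}\quad g\le e^{-2v/a}\gt\qquad\text{on }M\setminus M_0 .
\end{equation}
By \eqref{cacc},
\begin{equation}\label{nu}
\nu(\rho):=1+\int_{B(\rho)\setminus M_0}\Kt\,d\tilde\mu\le C\big(1+\rho^{-2}V(2\rho)\big).
\end{equation}
Here and below, $r$, $B(\rho)$ and $V$ always refer to $g$.

\subsubsection{Step 2}
We prove that $\gt$ is complete. Suppose that it is not, and apply Lemma~\ref{needle} with $h=\gt$. Put
\[
N_z(\rho)=\int_0^{T_z}\big(\mathbf 1_{B(\rho)\setminus M_0}\Kt\big)(\gamma_z(s))\,J_z(s)\,ds,
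\]
so that $\int_ZN_z(\rho)\,dm\le\nu(\rho)$.

For each $z$, choose $s_0>0$ such that $\gamma_z$ avoids $M_0$ on $[s_0,T_z)$. Since $g$ is complete, $r(\gamma_z(s))\to\infty$ as $s\to T_z$. By \eqref{tilde}, the functions $J_z$, $v\circ\gamma_z$ and $R=r\circ\gamma_z$ satisfy the assumptions of Lemma~\ref{ode} on $[s_0,T_z)$. Let $P_z$ be the corresponding function $P$. Integrating the Jacobi equation gives $P_z(\rho)\le N_z(\rho)-J_z'(s_0)$.

For any sequence $\rho_j\to\infty$, the function $z\mapsto\sum_jj^{-2}N_z(\rho_j)/\nu(\rho_j)$ is $m$-integrable. So for almost every $z$ there is a constant $C_z$ with
\begin{equation}\label{BCant}
P_z(\rho_j)\le C_z\,j^2\,\nu(\rho_j)\qquad\text{for all large }j .
\end{equation}

\textbf{Case (i).} Lemma~\ref{ode} gives $a\le\frac14$, a contradiction.\smallskip

\textbf{Case (ii).} By \eqref{nu} we can choose $\rho_j\ge j$ with $\ln\nu(\rho_j)=o(\rho_j)$. Then \eqref{BCant} contradicts Lemma~\ref{ode}(a).\smallskip

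\textbf{Case (iii).} By \eqref{nu} we can choose $\rho_j$ with $j^3\nu(\rho_j)\le\rho_j^\sigma$. Again \eqref{BCant} contradicts Lemma~\ref{ode}(a).\smallskip

\textbf{Cases (iv) and (v).} Take $\rho_j=j$. Since $P_z$ is non-decreasing, \eqref{nu} and \eqref{BCant} show that the hypothesis of Lemma~\ref{ode}(b) holds for almost every $z$. Hence $\int_{s_0}^{T_z}ds/J_z<\infty$ for almost every $z$.

Let $\eta_j$ be the functions provided by parabolicity (Section~\ref{S21}, \S6). Lemma~\ref{needle}(b), conformal invariance and Fatou's lemma give
\[
\liminf_{j\to\infty}\int_0^{T_z}|d\eta_j|_{\gt}^2(\gamma_z)\,J_z\,ds=0\qquad\text{for almost every }z .
\]
But for large $j$, the function $\eta_j\circ\gamma_z$ equals $1$ at $s_0$ and vanishes near $T_z$. Therefore
\[
1\le\Big(\int_{s_0}^{T_z}|d\eta_j|^2_{\gt}(\gamma_z)\,J_z\,ds\Big)\Big(\int_{s_0}^{T_z}\frac{ds}{J_z}\Big).
\]
Since $m\neq0$, this is a contradiction.

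\subsubsection{Step 3}
The metric $\gt$ is complete and $\Kt\ge0$ outside $M_0$. By Huber's theorem, $M$ is conformally a closed surface with $n\ge1$ punctures, and $\Kt$ is $\tilde\mu$-integrable. By \eqref{tilde}, $v$ has finite Dirichlet integral.

Choose disjoint conformal charts $(-1,\infty)\times S^1$ at the punctures, avoiding $M_0$ and $x_0$. In the $i$-th chart, write $g=e^{2\phi_i}g_0$ and $\gt=e^{2\tilde\phi_i}g_0$. The function $\tilde\phi_i$ is superharmonic because $\Kt\ge0$. As $\gt$ is complete, the unit $\gt$-ball about any point with $t$ large is relatively compact in $\{t>0\}$. The Cheng--Yau estimate for the harmonic function $t$ gives $e^{-\tilde\phi_i}=|dt|_{\gt}\le Ct$ at such points. So $\tilde\phi_i+t$ is bounded below, after a translation of $t$ if necessary. The function $w$ is non-negative and superharmonic, and
\[
\phi_i=(\tilde\phi_i+t)-\frac wa-t-\frac va .
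\]
Thus Lemma~\ref{end} applies to each end, and provides numbers $\theta_i\ge0$. On an end, $r$ differs from the distance to $\{t=0\}$ by a bounded amount. It follows that
\[
\lim_{\rho\to\infty}\frac{V(\rho)}{\pi\rho^2}=\theta:=\theta_1+\dots+\theta_n .
\]
This proves Assertion A.

Let $M_s$ be the compact surface obtained by removing $\{t>s\}$ from each end. By the Gauss--Bonnet formula,
\[
\int_{M_s}K\,d\mu=2\pi\chi(M)-2\pi\sum_i\pb_i'(s).
\]
Let $\xi_T$ be equal to $1$ on $M_T$, and to $(2-t/T)_+$ elsewhere. Then $\int_M|d\xi_T|^2d\mu=2\pi n/T$, and
\[
\int_MK\xi_T^2\,d\mu=\int_T^{2T}\frac2T\Big(2-\frac sT\Big)\Big(\int_{M_s}K\,d\mu\Big)ds .
\]
The weight in this formula has integral $1$, and its $L^2$ norm tends to $0$. By Lemma~\ref{end}(a),
\begin{equation}\label{Q0}
\lim_{T\to\infty}Q_0(\xi_T)=2\pi a\big(\chi(M)-\theta\big).
\end{equation}

\subsubsection{Conclusion}
By \eqref{pos}, $\int_MW_-\xi_T^2\,d\mu\le Q_0(\xi_T)+\int_MW_+\,d\mu$. As $\xi_T$ increases to $1$, \eqref{Q0} shows that $W_-$ is integrable. Hence
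\begin{equation}\label{delta}
0\le\lim_{T\to\infty}Q_W(\xi_T)=2\pi a\big(\chi(M)-\theta\big)+\int_MW\,d\mu=\delta,
\end{equation}
which is Assertion B.\qed

\subsection{Proof of Theorem~\ref{main} -- Assertion C}\label{S32}
Let $f\in\lip(M)$. For large $T$, $\xi_T=1$ near the support of $f$. The bilinear form associated with $Q_W$ then takes the value $\int_M(aK+W)f\,d\mu$ on the pair $(\xi_T,f)$. Since $Q_W$ is non-negative, the Cauchy--Schwarz inequality gives
\[
\Big(\int_M(aK+W)f\,d\mu\Big)^2\le Q_W(\xi_T)\,Q_W(f).
\]
Letting $T\to\infty$ and using \eqref{delta}, we obtain the stated inequality. In particular, $\delta=0$ implies $aK+W=0$ a.e. Conversely, if $aK+W=0$ a.e., then $Q_W(\xi_T)=2\pi n/T$, so $\delta=0$.\qed

\subsection{Optimality of the growth assumptions}\label{S33}
The hyperbolic planes satisfy $\Delta+\frac14K\ge0$, with arbitrarily small exponential growth rates. For $a<\frac14$, the unit disk with the metric $(2/(1-|z|^2))^{2\beta}|dz|^2$ is complete, satisfies $\Delta+aK\ge0$, and has volume growth of order $r^{2+\sigma}$; see \cite[Section~3.3]{BC}. So the lower limits in (ii) and (iii) must be zero, and parabolicity cannot be removed from (iv) and (v). It remains to show that the rates in (iv) and (v) are exact.

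\begin{proof}[Proof of Theorem~\ref{sharp}]
We alternate two regimes from the proof of Lemma~\ref{ode}. In one, $H$ is constant and the surface gains length. In the other, $H$ increases and the surface gains conformal modulus.

\emph{The metric.} Fix a smooth function $f_0\ge0$ on the punctured flat unit disk, equal to $-\ln|z|$ near $0$ and to $0$ for $|z|\ge\frac12$. Put $c_0=\sup|\Delta_0f_0|<\infty$. Given a smooth function $\kappa:\R\to[0,1]$, vanishing for $t\le1$, define $p$ for $t\ge0$ by
\[
p'=\beta^{-1}\kappa^2p^2+c_0(1-\kappa),\qquad p(0)=1 .
\]
Our choice of $\kappa$ will keep $p$ finite. Extend $p$ to a smooth non-decreasing function on $\R$ which vanishes for $t\le-1$. Define $\phi$ and $v$ by
\[
\phi'=(2\kappa-1)p,\qquad v'=-2a\kappa p,\qquad\phi(0)=v(0)=0 .
\]
Then $-a\phi''=ap'+v''$, and $u=e^v$ satisfies
\begin{equation}\label{super}
\Delta_0u+a(\Delta_0\phi)u=a\big(p'-\beta^{-1}\kappa^2p^2\big)u\ge0\quad\text{on }\R\times S^1 .
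\end{equation}
For $t\ge0$, the function $H=\beta\ln p-\phi$ has $H(0)=0$ and
\[
H'=(1-\kappa)^2p+\beta c_0(1-\kappa)/p\ge0 .
\]
In particular, $e^{-H}\le e^\phi\le p^\beta$ for $t\ge0$. Put $\ell(t)=\int_0^te^\phi$.

We construct $\kappa$ inductively, together with points $0=t_0<t_0'<t_1<t_1'<\cdots$. On $[t_n',t_{n+1}]$ we take $\kappa=1$. On $[t_n,t_n']$ we take $\kappa=0$ on an interval $I_n$ of length $3$, with $I_0=[0,3]$. The rest of $[t_n,t_n']$ consists of smooth transitions, so short that $p$ and $H$ vary by at most $1$ on each. It follows that
\begin{equation}\label{pause}
p(t_n')+H(t_n')\le H(t_n)+Cp(t_n).
\end{equation}
On $[t_n',t_{n+1}]$, $H$ is constant, $p'=p^2/\beta$ and $d\ell=\beta e^{-H}p^{\beta-2}dp$. Since $\beta\ge1$, $\ell$ tends to infinity as $t$ approaches the blow-up time of $p$. We may therefore stop at a point $t_{n+1}$ where $\ell_{n+1}:=\ell(t_{n+1})$ is as large as we please. We always require $\ell_n\ge n$. On this interval,
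\begin{equation}\label{wall}
\begin{aligned}
p^{\beta-1}&\le p(t_n')^{\beta-1}+e^{H(t_n')}\ell&&\text{if }\beta>1,\\
\ln p&\le\ln p(t_n')+e^{H(t_n')}\ell&&\text{if }\beta=1 .
\end{aligned}
\end{equation}

In each $I_n\times S^1$ choose a flat unit disk $D_n$, with center $z_n$. Let $f$ be the translate of $f_0$ on each $D_n$, and $0$ elsewhere. Set
\[
M=(\R\times S^1)\setminus\{z_0,z_1,\dots\},\qquad g=e^{2(\phi+f)}g_0 .
\]
Since $t_n\to\infty$, $M$ is conformally $\C\setminus\{0\}$ minus a discrete set. It is thus parabolic, with infinitely many ends. It is complete, because $\ell(t)\to\pm\infty$ as $t\to\pm\infty$ and $e^{2f}g_0$ is a half-cylinder near each $z_n$. On $D_n$, the expression in \eqref{super} equals $ac_0u$, while $\Delta_0f\ge-c_0$. Hence $\Delta u+aKu\ge0$ on $(M,g)$. As $u>0$, the operator $\Delta+aK$ is non-negative.

\emph{The volume growth.} For $n\ge1$, let $C_n$ denote constants which depend only on the construction up to $t_{n-1}'$. They depend neither on $\ell_n$ nor on $\ell_{n+1}$. By \eqref{wall} on $[t_{n-1}',t_n]$ and by \eqref{pause},
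\[
p(t_n')+H(t_n')\le C_n\ell_n^\sigma\ \text{ if }\beta>1,\qquad p(t_n')+H(t_n')\le e^{C_n\ell_n}\ \text{ if }\beta=1 .
\]
Let $\ell_n\le\rho\le\ell_{n+1}$, and let $p_\rho$ be the value of $p$ where $\ell=\rho$. By \eqref{wall} on $[t_n',t_{n+1}]$,
\[
\ln p_\rho\le C_n\rho^\sigma\ \text{ if }\beta>1,\qquad\ln p_\rho\le\exp\exp(C_n\rho)\ \text{ if }\beta=1 .
\]
A ball of radius $\rho$ centered on $\{t=0\}$ lies in $\{|\ell|\le\rho\}$. Outside the disks $D_j$, its area is at most $C\rho\,p_\rho^\beta$. It meets no disks other than $D_0,\dots,D_n$, and on these $e^{-H(t_n')}\le e^\phi\le p(t_n')^\beta$. Its intersection with such a disk is within $e^{2f}g_0$-distance $\rho\,e^{H(t_n')}$ of the boundary of the disk. Therefore
\[
V(\rho)\le C\rho\,p_\rho^\beta+C(n+1)\,\rho\,e^{H(t_n')}p(t_n')^{2\beta}.
\]
So, for $\ell_n\le\rho\le\ell_{n+1}$, we have $V(\rho)\le\exp(C_n\rho^\sigma)$ if $\beta>1$, and $V(\rho)\le\exp_3(C_n\rho)$ if $\beta=1$. It remains to choose each $\ell_n$ so large that $\Lambda\ge C_n$ on $[\ell_n,\infty)$.
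\end{proof}

\section{Extension to operators of finite index}\label{S4}

By \cite[Proposition~4.1]{BC}, a Schr\"odinger operator of finite index with locally integrable potential becomes non-negative after a suitable integrable function with compact support is added to it. This yields the following strengthening of \cite[Theorem~4.2]{BC}.

\begin{thm}
Let $W$ be locally integrable with $W_+$ integrable. Suppose that $\Delta+aK+W$ has finite index, and that one of the conditions \textup{(i)--(v)} of Theorem~\ref{main} holds. Then $M$ is conformally a finitely punctured closed surface, $V(r)/r^2$ has a finite limit, and $W$ is integrable.
\end{thm}

\begin{proof}
Choose $W_0$, integrable with compact support, such that $\Delta+aK+W+W_0$ is non-negative. Then $(W+W_0)_+$ is integrable, and Assertions A and B apply to $W+W_0$.
\end{proof}

\section{Proof of Corollary~\ref{cor}}\label{S5}

Apply Theorem~\ref{main} with $W=-q$. It gives
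\[
2\pi a\big(\chi(M)-\theta\big)=\delta+\int_Mq\,d\mu,
\]
where $\theta$, $\delta$ and $q$ are non-negative. Hence $\chi(M)\ge0$ and, by Assertion A, $M$ is conformally $\C$ or $\C\setminus\{0\}$. In the first case, the identity gives the stated inequality. If $\chi(M)=0$, or if $\chi(M)=\theta=1$, then $\delta=0$ and $q=0$ a.e. Assertion C then gives $K\equiv0$, so $M$ is a flat cylinder or the Euclidean plane.\qed

\end{document}
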